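# A short proof of the Hwang–Viehweg theorem on characteristic foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hwang and Viehweg proved that the characteristic foliation on a smooth hypersurface of general type in a projective symplectic manifold of dimension at least 4 is not algebraic. We deduce this from Kawamata–Viehweg vanishing and one integration by parts. The same proof shows that the foliation has only finitely many invariant prime divisors.

## 1. Introduction

We work over $\mathbb C$. Let $M$ be a smooth projective variety with a holomorphic symplectic form $\omega$, and let $X\subset M$ be a smooth hypersurface. The kernel of $\omega|_X$ is a line subbundle of $T_X$, called the *characteristic foliation*. A foliation is *algebraic* if all its leaves are algebraic subvarieties.

**Theorem 1** (Hwang–Viehweg [HV, Theorem 1.2]). *If $\dim M\ge 4$ and $X$ is of general type, then the characteristic foliation of $X$ is not algebraic.*

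### Previous proofs

Hwang and Viehweg prove local and global étale versions of Reeb stability, which turn the leaves into a smooth family of curves. They map this family to the moduli space of curves with level structure. They then use Viehweg's ampleness theorem for direct images on that space, together with the Kodaira–Spencer map, to bound the Iitaka dimension of the conormal determinant [HV, Theorem 1.3].

Amerik and Campana [AC1] prove the stronger statement that the leaves of an algebraic characteristic foliation form an isotrivial family. They use Reeb stability, the same ampleness theorem, and generic semipositivity of cotangent sheaves. Their extensions to higher rank [AC2, AC3] also rest on positivity theorems from moduli theory.

When $M$ is irreducible hyperkähler, Abugaliev [Ab] proves that the very general leaf is Zariski dense, without using moduli of curves; see also the survey [AH]. He excludes moving invariant divisors by a computation with the Beauville–Bogomolov form. This needs a Lefschetz theorem for nef and big divisors on $M$, which he derives from local Torelli, Huybrechts' projectivity criterion, base point freeness and a vanishing theorem for semismall maps. Nefness comes from the Bogomolov–McQuillan theorem.

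### What is new

We follow Abugaliev's strategy of excluding invariant divisors by an intersection number. The new step, Proposition 3, computes this number directly on $X$. It needs no leaf space, Reeb stability, moduli space, positivity of direct images or hyperkähler geometry. The auxiliary Theorem 1.3 of [HV] is neither used nor reproved. The ambient manifold plays no role, and we obtain the following.

**Theorem 2.** *Let $X$ be a connected smooth projective variety of general type of dimension $d\geq 3$. Let $\sigma$ be a holomorphic 2-form on $X$ whose kernel $L\subset T_X$ has dimension one at every point. Then only finitely many prime divisors of $X$ are invariant under $L$, and the foliation $L$ is not algebraic.*

Here a prime divisor is *invariant* if $L$ is tangent to it at its general point. Theorem 1 is the case $\sigma=\omega|_X$. The non-algebraicity in Theorem 2 also follows from [AC1]. To my knowledge, the finiteness statement is new in this generality.

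Besides basic facts on Hilbert schemes and resolution of surface singularities, we use three textbook results.

* **Kawamata–Viehweg vanishing.** If $D$ is a nef and big divisor on a smooth projective variety $V$, then $H^i(V,\mathcal O(-D))=0$ for $i<\dim V$ [La, Theorem 4.3.1].
* **Big divisors.** Some multiple of a big divisor is linearly equivalent to an ample divisor plus an effective one. A nef and big divisor on a projective variety has positive top self-intersection [La, §2.2].
* **Free curves.** If $V$ is smooth and projective, $h\colon\mathbb P^1\to V$ is non-constant, and $h^*T_V$ is globally generated, then $V$ is uniruled. In particular, $V$ is not of general type [Ko, §IV.1].

### Notation

From now on $X,\sigma,L$ are as in Theorem 2, and $K=K_X$. Let $Q\subset\Omega^1_X$ be the bundle of forms that vanish on $L$. Contraction with $\sigma$ gives an exact sequence

$$0\longrightarrow L\longrightarrow T_X\xrightarrow{\ w\,\mapsto\, w\lrcorner\sigma\ } Q\longrightarrow 0. \tag{1}$$

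The form $\sigma$ is non-degenerate on $T_X/L$, so $\det(T_X/L)$ is trivial. Hence

$$L\cong\mathcal O_X(-K).\tag{2}$$

## 2. The main step

**Proposition 3.** *If $K$ is nef, then $K^{d-1}\cdot Z=0$ for every invariant prime divisor $Z$.*

*Proof.* **(a) The class $c_1(Z)\in H^1(X,\Omega^1_X)$ comes from $H^1(X,Q)$.** Let $f_a$ be reduced local equations of $Z$ on a fine open cover. As $Z$ is invariant, the restriction of $df_a/f_a$ to $L$ is holomorphic. Choose holomorphic 1-forms $\theta_a$ with the same restrictions to $L$. Up to a non-zero constant, $c_1(Z)$ is represented by the cocycle $d\log(f_a/f_b)$. The cohomologous cocycle $d\log(f_a/f_b)-\theta_a+\theta_b$ takes values in $Q$.

**(b) It comes from $H^1(X,T_X)$.** Since $K$ is nef and big and $d\ge3$, Kawamata–Viehweg vanishing and (2) give $H^2(X,L)=0$. By (1), the map $H^1(X,T_X)\to H^1(X,Q)$ is onto. So there is a $\bar\partial$-closed $T_X$-valued $(0,1)$-form $v$ such that $\iota_v\sigma$ is a Dolbeault representative of $c_1(Z)$.

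Here, in local coordinates $z_1,\dots,z_d$, we write $\partial_i=\partial/\partial z_i$ and $v=\sum v^i\otimes\partial_i$, where the $v^i$ are $\bar\partial$-closed $(0,1)$-forms. The operator $\iota_v\eta=\sum v^i\wedge(\partial_i\lrcorner\,\eta)$ is a derivation of the algebra of smooth forms.

**(c) Integration by parts.** Fix a smooth volume form on $X$, locally $e^{\varphi}$ times the Euclidean one. The global form $\kappa=\partial\bar\partial\varphi$ represents a non-zero multiple of $c_1(K)$. The divergence of $v$ with respect to this volume form is

$$\delta=\sum_i\big(\partial_iv^i+(\partial_i\varphi)\,v^i\big).$$

It is a global $(0,1)$-form, because the divergence of $(1,0)$-vector fields is linear over antiholomorphic functions. Since $\bar\partial v^i=0$, we have

$$\bar\partial\delta=\sum_i\bar\partial(\partial_i\varphi)\wedge v^i=-\iota_v\kappa .$$

The form $\sigma\wedge\kappa^{d-1}$ has type $(d+1,d-1)$, so it is zero. Applying $\iota_v$ to it gives

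$$\iota_v\sigma\wedge\kappa^{d-1}=-(d-1)\,\sigma\wedge\iota_v\kappa\wedge\kappa^{d-2}=(d-1)\,\bar\partial\big(\sigma\wedge\delta\wedge\kappa^{d-2}\big).$$

The integral over $X$ of the left side is a non-zero constant times $Z\cdot K^{d-1}$. The integral of the right side is zero by Stokes' theorem. ∎

Step (c) is the classical fact that an infinitesimal deformation of $X$ preserves the Hodge type of $c_1(K)$, and so can move $\sigma$ only in directions orthogonal to $K^{d-1}$. Steps (a) and (b) show that $c_1(Z)$ is such a direction.

## 3. The canonical divisor is nef

This section can be skipped when $X$ is a nef hypersurface in $M$, for instance an ample one, because $K=X|_X$ by adjunction.

In general, Abugaliev and Pereira observed that nefness follows at once from the Bogomolov–McQuillan theorem [BM]; see [Ab, §8]. We give a direct proof so as not to depend on that theorem. The construction in (a) is due to Bost [Bos] and Bogomolov–McQuillan, after Hartshorne; compare [KST, §4].

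**Lemma 4.** *$K$ is nef.*

*Proof.* Suppose not. By (2), there is a map $g\colon C\to X$ from a connected smooth projective curve such that $N=g^*L$ has positive degree. We will produce a free rational curve on $X$.

**(a) A surface.** Let $\Gamma\cong C$ be the graph of $g$ in $C\times X$. Moving each point $(c,g(c))$ a short way along the leaf through $g(c)$, with $c$ fixed, sweeps out a connected smooth analytic surface $W\supset\Gamma$. The normal bundle of $\Gamma$ in $W$ is $N$.

Let $H$ be a very ample line bundle on $C\times X$. Filtering sections by their order of vanishing along $\Gamma$ gives

$$h^0(W,H^m)\le\sum_{k\ge0}h^0(\Gamma,H^m\otimes N^{-k})\le (m\deg H|_\Gamma+1)^2 .$$

This bounds the Hilbert function of the Zariski closure $Y$ of $W$, so $Y$ is a surface. Being locally a smooth branch of $Y$, the manifold $W$ lifts to an open subset of the normalization of $Y$. Resolving the singular points of the normalization gives a smooth projective surface $S\supset W$. It has maps $S\to X$ and $\pi\colon S\to C$, and $\Gamma$ is a section of $\pi$ with normal bundle $N$.

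Let $F$ be the component of a smooth fibre of $\pi$ that meets $\Gamma$, and let $p$ be the point of intersection.

**(b) $F$ is rational.** Put $P=\pi^*N$. Since $\Gamma^2=\deg N>0$, the bundle $P(\Gamma)$ is nef and big, so $H^1(S,P^{-1}(-\Gamma))=0$. Hence the second map in

$$H^1(C,N^{-1})\xrightarrow{\ \pi^*\ }H^1(S,P^{-1})\longrightarrow H^1(\Gamma,N^{-1})$$

is injective. The composite is the identity, so $\pi^*$ is onto. Therefore every class in $H^1(S,P^{-1})$ restricts to zero on $F$.

Apply this to the coboundary of $1\in H^0(\mathcal O_\Gamma)$ in the sequence

$$0\to P^{-1}\to P^{-1}(\Gamma)\to\mathcal O_\Gamma\to0 .$$

It follows that the restricted sequence $0\to\mathcal O_F\to\mathcal O_F(p)\to\mathbb C_p\to0$ has zero coboundary. Thus $h^0(\mathcal O_F(p))=2$, and $F\cong\mathbb P^1$.

**(c) $F$ is free in $X$.** The map $h\colon F\to X$ is non-constant. It is tangent to $L$ near $p$, hence everywhere, so $\deg h^*L\ge2$. In foliation charts, the transition matrices of $T_X/L$ are locally constant along the leaves. So $h^*(T_X/L)$ is flat, hence trivial. Therefore $h^*T_X$ is globally generated, which is impossible because $X$ is of general type. ∎

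## 4. Proof of Theorems 1 and 2

**Finiteness.** Write $mK\sim A+E$ with $m>0$, $A$ ample and $E$ effective. Let $Z$ be a prime divisor not contained in $\operatorname{Supp}E$. Then $K|_Z$ is big, and it is nef by Lemma 4, so $K^{d-1}\cdot Z>0$. By Proposition 3, $Z$ is not invariant. Thus *every invariant prime divisor is a component of $E$.*

**Non-algebraicity.** Suppose that $L$ is algebraic. Its leaves are then exactly the connected smooth projective curves tangent to $L$. Tangency is a closed condition in a smooth family, and the Hilbert scheme of $X$ has countably many components. So the leaves form countably many smooth algebraic families $q\colon U\to B$ with $B$ smooth and irreducible. The leaves cover $X$, so for one of these families the evaluation map $e\colon U\to X$ is dominant.

Choose $u\in U$ such that $e$ is a submersion at $u$ and $x=e(u)\notin\operatorname{Supp}E$. The differential of $e$ induces a surjection $T_{q(u)}B\to T_xX/L_x$. Choose a smooth irreducible locally closed subvariety $B'\subset B$ of dimension $d-2$ through $q(u)$ on whose tangent space this map is injective.

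The restriction of $e$ to the irreducible $(d-1)$-fold $q^{-1}(B')$ is then an immersion at $u$. So the closure $Z$ of its image is a prime divisor containing $x$. A general point of $Z$ lies on a leaf contained in $Z$, so $Z$ is invariant. But $Z$ is not a component of $E$, a contradiction.

This proves Theorem 2. Theorem 1 follows by taking $\sigma=\omega|_X$ on a connected component of $X$, since $d=\dim M-1\ge3$. ∎

**Remark.** The level sets of a non-constant rational first integral would give infinitely many invariant prime divisors, so $L$ has no such integral. By a theorem of Bonnet [Bon] (see [Ab, §4]), a foliation on a smooth projective variety with no non-constant rational first integral has Zariski dense very general leaf. Hence Abugaliev's density theorem holds for smooth hypersurfaces of general type in every projective symplectic manifold.
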